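\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\title{Self-healing slip pulses and chaotic pulse trains\\ on a continuum fault with Ruina friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a homogeneous fault with the Ruina rate and state friction law, both in the continuum Burridge--Knopoff model and in the antiplane elastodynamics of a layer. We prove that trains of self-healing slip pulses (Heaton pulses) exist exactly when the friction is velocity weakening, whatever the stiffness and the inertia. When the weakening is small and the stiffness is a fixed multiple of the critical one, larger than one, we also obtain a solitary pulse and trains whose events follow an arbitrary sequence of sizes. The fault then has positive topological entropy, although the corresponding spring-block slides stably. The singular limit is an orbit of the quasi-static spring-block problem, interrupted by jumps that obey an energy balance. Since the elastodynamic problem is non-local, we perturb this limit by a comparison principle and a fixed point argument. The stability of the waves is not addressed.
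\end{abstract}

\section{Introduction}\label{sec:intro}

An earthquake does not move a whole fault at once. Heaton (1990) inferred from seismic records that slip is confined to a narrow travelling zone, behind which the fault locks again. Successive earthquakes also differ in size. It has long been debated whether this \emph{slip complexity} can be produced by a smooth homogeneous fault, or whether it needs discreteness or heterogeneity (Carlson and Langer 1989, Rice 1993, Shaw 1994).

The simplest description of a fault is one block with the friction law of Ruina (1983):
\begin{equation}\label{eq:block}
\dot x=-\rme^{z}\bigl(x+(1+\alpha)z\bigr),\qquad \dot y=\rme^z-1,\qquad
\vare\dot z=-\rme^{-z}\Bigl(y+\frac{x+z}{\xi}\Bigr).
\end{equation}
For small inertia $\vare$ steady sliding loses stability near $\alpha=\xi$. Bossolini, Br\o ns and Kristiansen (2017) identified a singular cycle for $\alpha>\xi$ and conjectured that it perturbs to an attracting limit cycle. Kristiansen (2020) proved the conjecture. A block cannot describe propagation, and Bossolini et al.\ named the Heaton pulses of the continuum Burridge--Knopoff model with the Ruina law as a goal of their analysis.

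What is known about such pulses is mostly numerical or formal. With the Ruina law, localised and apparently chaotic slip was computed by Erickson et al.\ (2011) and Sumino et al.\ (2020). Travelling waves for friction laws without a state variable were studied by Cartwright et al.\ (1997) and Muratov (1999). For rate and state laws with a non-monotone steady state curve, pulses and pulse trains were obtained by phase plane analysis and numerics for a thin slab (Putelat et al.\ 2017, Brener et al.\ 2018), and numerically in elastodynamics (Roch et al.\ 2022, Pomyalov et al.\ 2023). For the Ruina law itself the best known result is negative. Perrin et al.\ (1995) showed that a steady pulse between two half-spaces requires strengthening in stationary contact, which this law lacks. We know of no existence proof for Heaton pulses with the Ruina law, and of no proof of chaos generated by slip propagation on a homogeneous rate and state fault.

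The purpose of this paper is to give both proofs. We consider a fault driven by a plate at a finite distance. Its contact is never exactly stationary, so the obstruction of Perrin et al.\ does not apply. Theorem~\ref{thm:A} shows that the threshold for pulse trains is $\alpha=0$, and not $\alpha=\xi$. Theorem~\ref{thm:B} and Corollary~\ref{cor:chaos} give solitary pulses, arbitrary sequences of events and positive entropy on the \emph{stable} side $\alpha<\xi$. All results hold for the Burridge--Knopoff continuum and for an elastodynamic layer.

For the layer the travelling wave equation is non-local, and there is no finite dimensional phase space to blow up. We use instead a monotonicity property. If the state variable is prescribed as a function of slip plus time, then the elastic problem obeys a comparison principle. Its solution satisfies estimates that confine the propagating elastic energy to the phases of very fast slip. The rest of the proof consists of differential inequalities that are the same for both models.

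The paper is organised as follows. Section~\ref{sec:model} presents the models and a non-existence result. Section~\ref{sec:singular} introduces the singular limit, and section~\ref{sec:reduced} treats the reduced problem. The main results are stated in section~\ref{sec:main}. We solve the elastic problem in section~\ref{sec:elastic}, construct the pulses in section~\ref{sec:construction} and complete the proofs in section~\ref{sec:proofs}. Section~\ref{sec:conclusions} lists what remains open.

\section{Model}\label{sec:model}

Let $X\in\mathbb R$ be the position along the fault. As in \eqref{eq:block}, $x$ is the state variable, $y$ is the slip relative to the driving plate and $v=\rme^z$ is the slip rate:
\begin{equation}\label{eq:friction}
\partial_t x=-\rme^z\bigl(x+(1+\alpha)z\bigr),\qquad \partial_ty=\rme^z-1 .
\end{equation}
The total slip is $s=t+y$. The friction is $x+z$, and it is velocity weakening when $\alpha>0$. We close \eqref{eq:friction} in one of two ways, with stiffness $\xi>0$ and inertia $\vare\ge0$. The continuum form of the model of Burridge and Knopoff (1967) is
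\begin{equation}\tag{BK}
\vare\,\partial_t^2y=\partial_X^2y-y-\frac{x+z}{\xi}.
\end{equation}
Its solutions that do not depend on $X$ are those of \eqref{eq:block}. In the second model $u(X,X_\perp,t)$ is the antiplane displacement of an elastic layer $0<X_\perp<1$ attached to the plate:
\begin{equation}\tag{EL}
\vare\,\partial_t^2u=\partial_X^2u+\partial_{X_\perp}^2u,\quad u|_{X_\perp=1}=0,\quad u|_{X_\perp=0}=y,\quad \partial_{X_\perp}u|_{X_\perp=0}=\frac{x+z}{\xi}.
\end{equation}

We look for bounded solutions that depend on $t-X/c$, with a subsonic speed $c=(\vare+\beta^2)^{-1/2}$, $\beta>0$. We denote this argument again by $t$. We also use the fast time $\tau=t/\beta$ and write $D=\rmd/\rmd\tau$. Both models reduce to
\begin{equation}\label{eq:wave}
\dot x=-\rme^z\bigl(x+(1+\alpha)z\bigr),\qquad \dot y=\rme^z-1,\qquad x+z+\xi y=P:=-\xi\cL y .
\end{equation}
For (BK) we have $\cL=-D^2$. For (EL) the function $u$ is harmonic in $(\tau,X_\perp)$, so $\cL$ has the symbol $\omega\coth\omega-1=2\omega\int_0^\infty \bar J(r)\sin(\omega r)\,\rmd r$, where $\bar J(r)=1/(\rme^{\pi r}-1)$. Hence
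\[
\cL\varphi(\tau)=\int_0^\infty\bigl(2\varphi(\tau)-\varphi(\tau+r)-\varphi(\tau-r)\bigr)J(r)\,\rmd r,\qquad
J(r)=-\frac{\rmd\bar J}{\rmd r}=\frac{\pi}{4\sinh^2(\pi r/2)} .
\]
A \emph{wave} is a solution of \eqref{eq:wave} on $\mathbb R$ such that $x,y,z$ are bounded and $\sup_t\int_t^{t+1}\dot z^2<\infty$. The zero wave is steady sliding. The inertia does not appear in \eqref{eq:wave}, so a wave gives a solution for every $\vare\ge0$.

For (EL) we put
\[
K(r)=\int_{|r|}^\infty\bar J,\qquad \cE[\varphi](\tau)=\iint_{r<\tau<r'}\bar J(r'-r)\,\varphi(r)\varphi(r')\,\rmd r\,\rmd r' .
\]
For (BK) we let $K$ be the Dirac mass and $\cE[\varphi]=\varphi^2/2$. In both cases
\begin{equation}\label{eq:identities}
\cL\varphi=-K*D^2\varphi,\qquad -D\varphi\;\cL\varphi=D\,\cE[D\varphi].
\end{equation}
For (EL) both identities follow from $-\cL\varphi(\tau)=\int_0^\infty\bar J(r)\,(D\varphi(\tau+r)-D\varphi(\tau-r))\,\rmd r$. Since $\cL$ annihilates linear functions, the choice $\varphi=s$ gives
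\begin{equation}\label{eq:E}
\frac{\rmd E}{\rmd s}=P,\qquad\text{where}\quad E:=\xi\,\cE[V]\ge0,\quad V:=Ds=\beta v .
\end{equation}
We think of $E$ as the elastic energy that the wave makes available at a point of the fault.

\begin{proposition}\label{prop:liouville}
Let $\Phi(v)=(v-1)\bigl(\xi(1-1/v)-\alpha\ln v\bigr)$. If a wave satisfies $\Phi>0$ on $[\inf v,\sup v]\setminus\{1\}$, then it is zero. In particular every wave is zero when $\alpha\le0$.
\end{proposition}

\begin{proof}
From \eqref{eq:wave} we get $\dot z=\dot P-\xi(v-1)+v(P-\xi y+\alpha z)$. We multiply by $\phi=1-1/v$ and use \eqref{eq:identities}:
\begin{equation}\label{eq:lyap}
\frac{\rmd}{\rmd t}\Bigl(z+\rme^{-z}+\frac{\xi y^2}2-\xi\cE[Dy]\Bigr)+\Phi(v)=-\xi\phi\,\cL v .
\end{equation}
Let $\chi\ge0$ be a cut-off that equals one on a long interval and has two ramps of a fixed shape. As $\phi$ is an increasing function of $v$, we have $-\int\chi\phi\,\cL v\,\rmd\tau\le\int|D\chi\,Dv\,\phi|\,\rmd\tau$ for (BK), where $Dv$ is bounded. For (EL), symmetrisation gives
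\[
-\int\chi\phi\,\cL v\,\rmd\tau\le\frac12\iint J(|r-r'|)\,|v(r)-v(r')|\,|\chi(r)-\chi(r')|\,|\phi(r')|\,\rmd r\,\rmd r',
\]
where $v$ is uniformly H\"older continuous. In both cases the bound is uniform in the length of the interval. It tends to zero as the interval exhausts $\mathbb R$ if $\phi\to0$ at $\pm\infty$.

Integrating \eqref{eq:lyap} against $\chi$ we find $\int\Phi(v)\,\rmd t<\infty$. By uniform continuity $v\to1$, and hence $x\to0$, at $\pm\infty$. The function $P$ is uniformly continuous and its translates tend to zero as distributions. So $P\to0$ and $y\to0$. The same integration now gives $\int\Phi(v)\,\rmd t\le0$. Thus $v\equiv1$ and the wave is zero.
\end{proof}

\section{Singular perturbation approach}\label{sec:singular}

Our large parameter $\ell$ is the scale of the slip in one pulse. We treat two regimes together:
\begin{itemize}
\item[(A)] $\alpha>0$ and $\xi>0$ are fixed;
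\item[(B)] $\alpha=1/\ell$ and $\xi=\rho/\ell$, with $\rho>1$ fixed.
\end{itemize}
In both regimes $\alpha$ and $\xi$ are bounded, $\alpha/\xi$ is constant and $\xi\ell\ge1$ for large $\ell$. We parametrise the speed by
\[
\beta=\rme^{-\Lambda},\qquad \Lambda=\lambda\xi\ell^2,\qquad \lambda\in[1,3].
\]
We will see that $\Lambda$ is, to leading order, the logarithm of the slip rate in a pulse. We introduce
\[
w=\Lambda-z,\qquad q=x+(1+\alpha)\Lambda,\qquad \eta=y-\frac{\alpha\Lambda}{\xi},\qquad \zeta=\Lambda-q-\xi\eta=-x-\xi y ,
\]
and the scaled variables
\[
Y=\lambda+\frac{\eta}{\ell},\qquad Z=\frac{\zeta}{\xi\ell^2}.
\]
Note that $z=\zeta+P$, and that $Y=y/\ell$ in regime (B).

A pulse takes almost no time, and a locked phase produces almost no slip. We therefore use the \emph{clock} $\theta=s+t=2t+y$ as the independent variable. With a prime for $\rmd/\rmd\theta$ and $\sigma=\sigma(z)=1/(1+\rme^{-z})$, equations \eqref{eq:wave} and \eqref{eq:E} give
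\begin{equation}\label{eq:clock}
\eta'=2\sigma-1,\qquad q'=\sigma\bigl(-q+(1+\alpha)w\bigr),\qquad E'=\sigma P,\qquad P=q+\xi\eta-w .
\end{equation}

We first argue formally. Between pulses $E\approx P\approx0$, and each point of the fault moves like a quasi-static block. In a pulse $w\approx0$ and $\sigma\approx1$. Then $E+q-\xi\eta^2/2$ is conserved and $q$ decays rapidly, after which $E'\approx\xi\eta$. The pulse can return to $E\approx P\approx0$ only at $\eta\approx0$, that is at $(Y,Z)=(\lambda,\lambda)$. So the conserved quantity must vanish, and the pulse must start on the parabola
\begin{equation}\label{eq:W}
W_\lambda(Y,Z):=\tfrac12(\lambda-Y)^2-(\lambda-Z)=0,\qquad Y<\lambda .
\end{equation}
This is the classical balance between released elastic energy and fracture energy (Palmer and Rice 1973), with the logarithmic fracture energy of the Ruina law (Ampuero and Rubin 2008). A pulse that starts at $(Y,Z)=(0,0)$ selects $\lambda=2$.

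\paragraph{Notation.} We put $\kappa=(\ln\ell)^2$ and $\nu=\rme^{-\kappa/4}$, so $\nu$ is smaller than any power of $1/\ell$. The constants $C$ and the terms $o(1)$, as $\ell\to\infty$, depend only on quantities that are held fixed. We denote by $R_i$ any function whose absolute value has integral at most $\ell^C\nu^i$ over each unit $\theta$-interval, intersected with the set under discussion. Finally $\eta_-=\max(-\eta,0)$.

\section{Reduced problem}\label{sec:reduced}

Suppose that $P=R_1$ and that all variables are bounded by $\ell^C$. Then \eqref{eq:clock} becomes
\begin{equation}\label{eq:reduced}
y'=\tanh(\zeta/2)+R_1,\qquad \zeta'=\sigma(\zeta)(\alpha\zeta-\xi y)-\xi\tanh(\zeta/2)+R_1 .
\end{equation}
Without the remainders this is the reduced problem of \eqref{eq:block}, written in the clock. We need the limit of its orbit from $(Y,Z)=(2,2)$. We call this limit the \emph{wake} and denote it by $\gamma(\Theta)$, where $\Theta>0$ is the elapsed clock divided by $\ell$.

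\begin{definition}
In regime (A) we set $\gamma(\Theta)=(2-\Theta,0)$. In regime (B) let $g(Y)=(1+Y)\rme^{-Y}$, and define $Y_j^-<0<Y_j^+$ for $j\ge1$ by
\[
g(Y_1^+)=\rme^{-2},\qquad g(\rho Y_j^-)=g(\rho Y_j^+),\qquad g(Y_{j+1}^+)=g(Y_j^-).
\]
The wake starts at $(2,2)$ and follows in turn, for $j=1,2,\dots$,
\begin{itemize}
\item the \emph{arc} $Z=1+Y-g(Y_j^+)\rme^Y\ge0$, with $\rmd Y/\rmd\Theta=1$, up to $(Y_j^+,0)$;
\item the \emph{locked segment} $Z=0$, with $\rmd Y/\rmd\Theta=-1$, from $Y_j^+$ to $Y_j^-$.
\end{itemize}
Let $\Theta^1<\Theta^2<\dots$ be the positive zeros of $W_2\circ\gamma$. The $k$th \emph{event} has size $m^k=2-Y(\gamma(\Theta^k))$ and waiting time $T^k=(\Theta^k+m^k)/2$.
\end{definition}

In regime (A) the wake is one locked segment, and there is one event, with $\Theta^1=m^1=T^1=2$.

\begin{lemma}\label{lem:events}
In regime (B) we have $3<Y_1^+<4$ and $Y_j^+\downarrow0$. The supremum of $Z$ on $\gamma([d,\infty))$ is less than $2$ for every $d>0$. There are infinitely many events, the zeros $\Theta^k$ are simple, $m^k\in(0,2]$, and $T^k$ is strictly increasing. Given $\delta>0$, the sizes $m^k$ are $\delta$-dense in $[0,2]$ if $\rho$ is close enough to $1$.
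\end{lemma}

\begin{proof}
The bounds on $Y_1^+$ follow from $g(4)<\rme^{-2}<g(3)$. By definition $\int_{Y_j^-}^{Y_j^+}r\rme^{-\rho r}\rmd r=0$. The integrand decreases with $\rho$, so $g(Y_j^-)-g(Y_j^+)=\int_{Y_j^-}^{Y_j^+}r\rme^{-r}\rmd r>0$. Hence the continuous map $Y_j^+\mapsto Y_{j+1}^+$ lies below the identity, and $Y_j^+\downarrow0$. The top of the $j$th arc is at $Z=-\ln g(Y_j^+)$. This is the starting point for $j=1$, and it is lower than $2$ and decreasing for $j\ge2$.

On a locked segment $W_2=Y(Y-4)/2$ has the single zero $Y=0$, which is simple. On the $j$th arc
\[
W_2=\rme^Y\bigl(\psi(Y)-g(Y_j^+)\bigr),\qquad \psi(Y)=(1-Y+\tfrac12Y^2)\rme^{-Y},\qquad \frac{\rmd\psi}{\rmd Y}=-\tfrac12(Y-2)^2\rme^{-Y}.
\]
Since $\psi(0)=1$ and $\psi(2)=\rme^{-2}$, for $j\ge2$ there is exactly one zero. It is simple and lies in $(0,2)$. It belongs to the arc because $Z=2Y-Y^2/2>0$ there. For $j=1$ the only zero is the starting point. The number $T^k$ is the length of locked segments traversed before $\Theta^k$, so it increases strictly.

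As $\rho\to1$ the map $Y_j^+\mapsto Y_{j+1}^+$ tends to the identity, uniformly on $[0,4]$. Thus the numbers $g(Y_j^+)$ become dense in $[\rme^{-2},1]$, and their preimages under $\psi$ become dense in $[0,2]$.
\end{proof}

Our pulses will end in an \emph{exit state}, by which we mean
\begin{equation}\label{eq:exit}
q=\kappa^7,\qquad -2\kappa^3\le\eta\le\kappa^4\xi^{-1/2}.
\end{equation}
At such a state $(Y,Z)=(\lambda,\lambda)+o(1)$.

\begin{lemma}\label{lem:wake}
Let $\lambda=2+o(1)$. Consider a solution of \eqref{eq:reduced} on an interval of length at most $C\ell$ that starts in an exit state at $\theta=f$, and put $\Theta=(\theta-f)/\ell$.
\begin{itemize}
\item[(i)] For $\Theta\le1/2$ we have $q\ge\kappa^7/2$ and $\xi\eta_-^2\le q/4$.
\item[(ii)] $(Y,Z)$ is bounded, and $(Y,Z)=\gamma(\Theta)+o(1)$ uniformly for $\Theta$ bounded away from $0$.
\end{itemize}
\end{lemma}

\begin{proof}
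Until $\zeta$ first vanishes we have $\eta'\ge R_1$, so $\eta\ge-3\kappa^3$. As $\alpha/\xi$ is constant,
\[
q'=\sigma(\zeta)\bigl(\alpha q+(1+\alpha)\xi\eta\bigr)+R_1\ge\alpha q/4+R_1
\]
as long as $q\ge\kappa^7/2$. This proves (i) during this first stage.

In regime (A), $q$ grows exponentially and the first stage has length $O(\ln\ell)$. For $|\zeta|\le\kappa$ and $\eta=O(\ell)$ we have $\alpha\zeta-\xi y=-(\alpha+o(1))\Lambda$. In this range
\begin{equation}\label{eq:barrierA}
\zeta'\le-\sqrt\Lambda/C+R_1\ \text{ if }\zeta\ge-\tfrac12\ln\Lambda,\qquad
\zeta'\ge\xi/2+R_1\ \text{ if }\zeta\le-2\ln\Lambda .
\end{equation}
So within one more unit $\zeta$ enters $[-2\ln\Lambda-1,-\frac12\ln\Lambda+1]$ and remains there. Then $Z=o(1)$, $y'=-1+o(1)+R_1$ and $q=(2+o(1))\xi\ell^2$, which gives (i) and (ii).

In regime (B) let $B=\frac12\ln\ell$. In the following equations the errors $o(1)$ are understood in $L^1(\rmd\Theta)$, for bounded values of the variables. For $\zeta\ge B-1$,
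\[
\frac{\rmd Y}{\rmd\Theta}=1+o(1),\qquad \frac{\rmd Z}{\rmd\Theta}=Z-Y+o(1).
\]
The orbits of the limit are the arcs. For $\zeta\le-B+1$ the variable $U=\xi\rme^{-\zeta}$ satisfies
\[
\frac{\rmd Y}{\rmd\Theta}=-1+o(1),\qquad \frac{\rmd U}{\rmd\Theta}=\rho(\rho Y-U)+o(1),
\]
and $Z=o(1)$. The limiting orbit from $(Y,U)=(Y_j^+,0)$ is $U=\rme^{\rho Y}(g(\rho Y)-g(\rho Y_j^+))$, and it returns to $U=0$ at $Y_j^-$. Both kinds of orbit meet the $Y$-axis transversally, because $Y_j^\pm\ne0$. In the strip $|\zeta|\le B$ we have $\sigma(\zeta)\ge\ell^{-1/2}/2$ and $\zeta'=-\rho\,\sigma(\zeta)(Y+o(1))+R_1$. The strip is therefore crossed downwards near $Y_j^+$, and upwards near $Y_j^-$, in a clock interval of length $o(\ell)$. Only boundedly many pieces occur, so Gronwall's inequality gives (ii). Since $Y_1^+>3$, the range $\Theta\le1/2$ lies in the first stage.
\end{proof}

For long intervals we use the function
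\[
H=1-g(\xi y)+\xi\rme^{-\xi y}\bigl(\zeta-1+\rme^{-\zeta}\bigr).
\]
It is the Lyapunov function of Gu et al.\ (1984) and the Hamiltonian of Bossolini et al.\ (2017).

\begin{lemma}\label{lem:trap}
In regime (B) there is $H_0>0$ with the following property, for each fixed $\mu>0$ and all large $\ell$. A solution of \eqref{eq:reduced} that starts with $H\le H_0/2$ satisfies $|Y|,|Z|\le1/2$ on its whole interval of definition. It satisfies $|y|+|\zeta|\le\ell^{-\mu}$ after a clock interval whose length depends only on $\ell$ and $\mu$. This bound holds from the start if initially $|y|+|\zeta|\le\ell^C\nu$.
\end{lemma}

\begin{proof}
We have $g\le1$ and $\zeta-1+\rme^{-\zeta}\ge\max(0,|\zeta|-1)$. Hence for small $H_0$ the set $\{H\le H_0\}$ lies in $|Y|,|Z|\le1/2$. On this set $\nabla H$ and the vector field are bounded, and
\[
H'=-\xi(\xi-\alpha)\rme^{-\xi y}\,\zeta\tanh(\zeta/2)+R_1 .
\]
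Let $r=\ell^{-\mu-2}$ and consider a unit interval that starts with $|y|+|\zeta|\ge r$. Then $|\zeta|\ge r\ell^{-2}$ somewhere in it. Otherwise $|y|\ge r/2$ throughout, and \eqref{eq:reduced} would change $\zeta$ by at least $r/(C\ell)$. It follows that $|\zeta|\ge r\ell^{-2}/2$ on a subinterval of length $r\ell^{-2}/C$, so $H$ drops by at least $r^3\ell^{-9}$. If instead the interval starts with $|y|+|\zeta|<r$, then $H\le Cr^2$ on it. Within any unit interval $H$ rises by at most $\ell^C\nu$.

Therefore $H\le H_0$ always, and $H\le Cr^2$ after at most $\ell^9r^{-3}$ intervals, or at once in the last case of the lemma. Since $H\ge(\xi^2y^2+\xi\zeta^2)/C$ near the origin, this gives $|y|+|\zeta|\le C\ell r$.
\end{proof}

\section{Statement of the main results}\label{sec:main}

\begin{definition}
Let $\delta>0$, let $I=\mathbb Z$ or $I=\{1,\dots,M\}$, and put $\Delta=\rme^{-\Lambda+\sqrt\Lambda}$. A wave is a \emph{$\delta$-train} with sizes $m_n$ and waiting times $T_n$ if $|\lambda-2|\le\delta$ and there are times $t_n$, $n\in I$, with the following properties.
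\begin{itemize}
\item \emph{Rupture.} The slip during $[t_n,t_n+\Delta]$ differs from $m_n\ell$ by at most $\delta\ell$.
\item \emph{Healing.} During $[t_n+\Delta,t_{n+1}]$, the time spent at rates $v>\delta$ is at most $\delta\ell$, and so is the slip accumulated at rates $v>1/\Delta$. For finite $I$ we set $t_{M+1}=t_M+\ell$.
\item \emph{Recurrence.} If $n-1,n\in I$, then $|t_n-t_{n-1}-T_n\ell|\le\delta\ell$.
\end{itemize}
\end{definition}

Thus each pulse delivers a large slip in an exponentially short time, and it leaves the fault almost locked for a long time. The following statements hold for both (BK) and (EL), and for every $\vare\ge0$.

\begin{theorem}\label{thm:A}
Let $\xi>0$. A non-zero wave exists if and only if $\alpha>0$. For every $\alpha>0$, every $\delta>0$ and all sufficiently large $\ell$ there is a $\delta$-train with $I=\mathbb Z$ and $m_n=T_n=2$.
\end{theorem}

\begin{theorem}\label{thm:B}
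Fix $\rho>1$, $N\in\mathbb N$ and $\delta>0$. For all sufficiently small $\alpha>0$ the following holds, with $\xi=\rho\alpha$ and $\ell=1/\alpha$.
\begin{itemize}
\item[(a)] For every sequence $(k_n)\in\{1,\dots,N\}^{\mathbb Z}$ there is a $\delta$-train with $(m_n,T_n)=(m^{k_n},T^{k_n})$.
\item[(b)] For every $M\ge1$ and $k_2,\dots,k_M\in\{1,\dots,N\}$ there is a $\delta$-train of $M$ pulses that tends to steady sliding as $t\to\pm\infty$. It has $m_1=2$, and $(m_n,T_n)=(m^{k_n},T^{k_n})$ for $n\ge2$. The case $M=1$ is a solitary self-healing pulse.
\end{itemize}
\end{theorem}

The time evolution of the fault acts on waves by translation. We give the set of pairs $(\beta,\text{wave})$ the topology of locally uniform convergence.

\begin{corollary}\label{cor:chaos}
Let $\xi=\rho\alpha$ and $\ell=1/\alpha$.
\begin{itemize}
\item[(a)] For $\rho>1$, $N\ge2$ and all small $\alpha$ there is a compact invariant set of waves whose topological entropy is at least $\alpha\ln N/(T^N+1)$.
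\item[(b)] Given $\delta>0$, there is $\rho>1$ with the following property for all small $\alpha$. For every sequence $(\mu_n)_{n\in\mathbb Z}$ in $[0,2]$ there is a train whose $n$th pulse has a slip within $2\delta\ell$ of $\mu_n\ell$.
\end{itemize}
\end{corollary}

\begin{remark}
These waves do not come from a linear instability. In (BK), a perturbation $\rme^{\omega t+\mathrm{i}kX}$ of steady sliding satisfies $\xi(\vare\omega^2+1+k^2)(1+\omega)+\omega(\omega-\alpha)=0$. By the Routh--Hurwitz criterion every mode decays if $\xi>\alpha(1+\vare\xi)$. This holds in Theorem~\ref{thm:B} for fixed $\vare$ and small $\alpha$.
\end{remark}

\section{The elastic problem with a prescribed state}\label{sec:elastic}

In this section the state is a given function $\hat x$ of the clock. The proof below uses the sliding method of Berestycki and Nirenberg (1991), and a non-linear maximum principle in the spirit of Constantin and Vicol (2012).

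\begin{proposition}\label{prop:frozen}
Let $\ell$ be large and $\|\hat x\|_\infty+\operatorname{Lip}\hat x\le\ell^6$. The problem
\begin{equation}\label{eq:frozen}
\hat x(2t+y)+z+\xi y=P=-\xi\cL y,\qquad \dot y=\rme^z-1,
\end{equation}
has exactly one solution with $y,z$ bounded and $\sup_t\int_t^{t+1}\dot z^2<\infty$. It depends continuously on $(\hat x,\beta)$ in the locally uniform topology. The functions $y,z,V$, and the $C^{1/2}$ norm of $V$ in the variable $\tau$, are bounded by $\ell^C$. Moreover
\begin{equation}\label{eq:key}
\sup_{t_0}\int_{t_0}^{t_0+1}(P^2+E)\,\rmd t\le\ell^C\beta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: solutions for (BK).} Regard $z=\ln(1+Dy/\beta)$ as a function of $Dy$, and truncate it at $\pm(2\|\hat x\|_\infty+1)$. The equation $\xi y=-(1-D^2)^{-1}(z+\hat x)$ then has a bounded non-linearity, and the Schauder--Tychonoff theorem gives a bounded solution. Along sequences on which $y$ approaches its extrema we find $\xi\|y\|_\infty\le\|\hat x\|_\infty$. Along sequences on which $Dy$ approaches its extrema we have $P\to0$. Hence
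\begin{equation}\label{eq:BKz}
\|z\|_\infty\le\sup|\hat x+\xi y|\le2\|\hat x\|_\infty ,
\end{equation}
so the truncation is inactive. Now $|DV|=|P|/\xi\le\ell^C$. The integral of $V$ over a $\tau$-interval of length $2$ is at most $S:=2+2\|y\|_\infty$. Therefore $V\le\ell^C$.

\emph{Step 2: approximate solutions for (EL).} We mollify $\hat x$ and replace $J$ by $J\,1_{\{r>1/j\}}$, with $\bar J$ and $K$ changed accordingly. The problem reads
\[
Dy=\mathcal N(y):=\beta\bigl(\exp\{-\xi\cL y-\xi y-\hat x(2\beta\tau+y)\}-1\bigr).
\]
On bounded sets $\mathcal N(y)(\tau)$ is Lipschitz in $y(\tau)$, and it is increasing in the other values of $y$. So for large $A$ the map $y\mapsto(D+A)^{-1}(Ay+\mathcal N(y))$ preserves order and maps the set $\{\xi|y|\le\|\hat x\|_\infty\}$ into itself. Monotone iteration gives a solution in this set. It is smooth, with bounded derivatives and $\inf V>0$. Differentiation gives
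\begin{equation}\label{eq:V}
\frac{DV}{V}+\xi\cL V=G,\qquad |G|\le B(V+\beta),\qquad B:=\xi+\ell^6 .
\end{equation}
As $rJ(r)\sim1/(\pi r)$ at $0$, we can choose $r_0=\ell^{-C}$ with $\xi r_0J(r_0)\ge2B$. Let $j>2/r_0$ and $V^*=\sup V$. Along a maximising sequence $DV\to0$. Keeping only the range $r_0/2<r<r_0$ in $\cL V$ we obtain
\[
\xi J(r_0)(r_0V^*-S)\le B(V^*+1).
\]
Hence $V\le\ell^C$, uniformly in the approximation.

\emph{Step 3: estimates.} Equation \eqref{eq:V} also holds for the solution of Step 1. Let $\chi=\rme^{-\beta|\tau-\tau_0|}$. Since $K$ and $r\bar J(r)$ are integrable against $\rme^{|r|}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weighted}
\int\chi\bigl((K*\varphi)^2+|\cE[\varphi]|\bigr)\,\rmd\tau\le C\int\chi\varphi^2\,\rmd\tau ,
\end{equation}
uniformly in $j$. We multiply \eqref{eq:V} by $\chi DV$ and use \eqref{eq:identities} with $\varphi=V$. Since $|D\chi|\le\beta\chi$,
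\[
\int\chi\frac{(DV)^2}{V}\le\frac12\int\chi\frac{(DV)^2}V+\frac12\int\chi G^2V+C\xi\beta\int\chi(DV)^2 .
\]
The last term is absorbed, because $\beta V\le\ell^C\beta\to0$. Also $\int\chi V\rmd\tau=\int\chi(\beta+Dy)\,\rmd\tau\le S$. We conclude that
\[
\int\chi\bigl((DV)^2+V^2\bigr)\,\rmd\tau\le\ell^C .
\]
This bounds the $C^{1/2}$ norm of $V$. As $P=\xi K*DV$ and $\rmd t=\beta\,\rmd\tau$, it also gives \eqref{eq:key} through \eqref{eq:weighted}. For (EL) the function $K^2\rme^{|r|}$ is integrable, so $|P|\le\ell^C$ and then $|z|\le\ell^C$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of the approximations converges to a solution of \eqref{eq:frozen} with the same bounds.

\emph{Step 4: uniqueness and continuity.} The function $\theta(t)=2t+y(t)$ satisfies
\[
\ln(\dot\theta-1)+\xi\cL\theta+\xi\theta+\hat x(\theta)=2\xi t .
\]
Given two solutions, let $h\ge0$ be the least number for which $\varphi=\theta_1(\cdot+h)-\theta_2\ge0$. If $h>0$, then $\inf\varphi=0$. Along a minimising sequence $\dot\varphi\to0$ and $\limsup\cL\varphi\le0$. Here we use that $D^2\varphi$ is uniformly continuous for (BK), and that $D\varphi$ is uniformly H\"older continuous for (EL). Subtracting the two equations gives $2\xi h\le0$, a contradiction. Thus $\theta_1\ge\theta_2$, and by symmetry $\theta_1=\theta_2$. Continuous dependence follows from uniqueness and the compactness in Step 3.
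\end{proof}

\section{Construction of the pulses}\label{sec:construction}

We now constrain the state by two obstacles. The lower one prevents ruptures where we do not want them. The upper one forces a rupture at chosen values $a_n$ of the clock. We then adjust the speed and the $a_n$ so that neither obstacle acts.

\subsection{The constrained problem}

Fix $N$, with $N=1$ in regime (A). Choose $d\in(0,1/8)$ such that, for all $k\le N$, we have $m^k>3d$ and $W_2\circ\gamma$ is strictly monotone on $[\Theta^k-2d,\Theta^k+2d]$. Choose $d_0\in(0,1/2)$ such that $Z\le2-2d_0$ on $\gamma([d,\infty))$.

Take any finite word $k_2,\dots,k_M\le N$. All estimates below are uniform in the word and in $M$. Put $m_1=2$, and $m_n=m^{k_n}$ for $n\ge2$. Define
\[
\omega_1(p)=W_{2+p}(0,0)=p+p^2/2,\qquad \omega_n(p)=W_2\bigl(\gamma(\Theta^{k_n}+p)\bigr)\quad(n\ge2).
\]
These functions vanish at $0$ and are strictly monotone on $[-2d,2d]$. Let $\varsigma_n=1$ if $\omega_n$ increases and $\varsigma_n=-1$ otherwise.

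Let $a_1=2\kappa$ in regime (A), and let $a_1\ge2\kappa$ be arbitrary in regime (B). For $p\in[-d,d]^M$ we set
\[
\lambda=2+p_1,\qquad a_n=a_{n-1}+(m_{n-1}+\Theta^{k_n}+p_n)\,\ell\quad(n\ge2).
\]
The obstacles $q^-<q^+$ are the following continuous functions of $\theta$, interpolated linearly in the gaps.
\begin{itemize}
\item The \emph{floor} $q^-$ equals $-\ell$ on the \emph{windows} $[a_n-\kappa,\,a_n+(m_n+3d)\ell]$. It equals $d_0\xi\ell^2$ at distance at least $1$ from them.
\item The \emph{ceiling} $q^+$ equals $2\kappa^2$ on the intervals $[a_n+1/\ell,\,a_n+\kappa]$. It equals $\ell^3$ outside the intervals $(a_n,\,a_n+\kappa+1)$.
\end{itemize}

Let $\mathcal K$ be the set of functions $\hat q$ on $\mathbb R$ with $|\hat q|\le\ell^3$ and $\operatorname{Lip}\hat q\le\ell^5$. Given $(\hat q,p)\in\mathcal K\times[-d,d]^M$, we solve \eqref{eq:frozen} with $\hat x=\hat q-(1+\alpha)\Lambda$. We then define a continuous function $q$ by
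\begin{equation}\label{eq:q}
q=q^0:=\Lambda+\xi\lambda\ell\quad(\theta\le0),\qquad q'=\sigma\bigl(-q+(1+\alpha)w\bigr)\quad(\theta>0).
\end{equation}
We map $(\hat q,p)$ to the pair consisting of the projection of $q$ onto $[q^-,q^+]$, and of the projections of $p_n+\varsigma_n(q(a_n)-\kappa^2)$ onto $[-d,d]$.

Proposition~\ref{prop:frozen} and $w=-\ln V$ give
\begin{equation}\label{eq:rough}
-\kappa\le w\le\ell^C,\qquad |\sigma w|\le\Lambda+1,\qquad -(1+\alpha)\kappa\le q\le\ell^C .
\end{equation}
Hence $|q'|\le2\ell^3$ wherever $|q|\le\ell^3$, and our map sends $\mathcal K\times[-d,d]^M$ into itself. This set is convex and compact in the locally uniform topology, and the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

From now on we consider such a fixed point, and we define $\zeta=\Lambda-q-\xi\eta$ as before. Besides \eqref{eq:q} we have
\begin{equation}\label{eq:modified}
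\eta'=2\sigma-1,\qquad E'=\sigma P,\qquad P=\hat q+\xi\eta-w,\qquad \hat q=\max\{q^-,\min(q,q^+)\}.
\end{equation}
By \eqref{eq:rough}, $\hat q\le q$ on the windows. The original equations hold wherever $\theta>0$ and $\hat q=q$.

\subsection{Slow and fast slip}

\begin{lemma}\label{lem:dichotomy}
The following statements hold.
\begin{itemize}
\item[(a)] Everywhere $w\le\max(\kappa,\hat q+\xi\eta)+R_2$. Where $\hat q+\xi\eta\le\Lambda/2$ we have $\sigma=1+R_3$.
\item[(b)] Where $E\ge\nu/2$ we have $|w|\le\kappa+R_3$ and $\sigma=1+R_3$.
\item[(c)] On an interval where $E\le\nu$ and $\hat q+\xi\eta\ge\kappa$, we have $P=R_1$.
\item[(d)] If $E(\theta_0)=\nu$ and $\hat q+\xi\eta\ge2\kappa$ on $[\theta_0,\theta_1]$, then $E\ge\nu/2$ and $E'\ge\hat q+\xi\eta-\kappa+R_3$ on $[\theta_0,\theta_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
On the set $\mathcal S=\{w>\kappa\}$ we have $\rmd\theta\le(1+\rme^{\Lambda-\kappa})\,\rmd t$. A unit clock interval takes at most one unit of time. So \eqref{eq:key} gives $P^2+E=R_4$ on $\mathcal S$, and hence $P=R_2$ on $\mathcal S$. It also shows that the indicator functions of $\mathcal S\cap\{|P|\ge1\}$ and $\mathcal S\cap\{E\ge\nu/2\}$ are $R_3$. Together with \eqref{eq:rough} and $1-\sigma\le\rme^{w-\Lambda}$, this proves (a) and (b).

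In (c), outside $\mathcal S$ we have $P\ge0$ and $\sigma\ge1/2$. The integral of $\sigma P=E'$ over a subinterval is at most $\nu$, and $P=R_2$ on $\mathcal S$. This gives (c).

In (d), the inequality for $E'$ follows from (b) as long as $E\ge\nu/2$. It implies that $E(\theta)\ge\nu+\kappa(\theta-\theta_0)-\ell^C\nu^3(1+\theta-\theta_0)>\nu/2$, so it persists.
\end{proof}

The next lemma is the source of healing. A pulse with more energy than the remaining slip can absorb would never stop.

\begin{lemma}\label{lem:energy}
Everywhere $E\le\xi\eta_-^2+\kappa^3$.
\end{lemma}

\begin{proof}
Suppose that the bound fails at $\theta_0$. Let $\underline q$ solve the differential equation in \eqref{eq:q} for $\theta\ge\theta_0$, with $\underline q(\theta_0)=-(1+\alpha)\kappa$. As long as $E\ge1$, Lemma~\ref{lem:dichotomy}(b) gives $|\underline q|\le C\kappa$ and
\[
\eta(\theta)\ge\eta(\theta_0)-1+\tfrac34(\theta-\theta_0).
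\]
By comparison $\underline q\le q$, and so $\underline q\le\min(q,q^+)\le\hat q$. Therefore
\[
(E+\underline q)'\ge\sigma(\xi\eta+\alpha w)\ge-\xi\,(\eta-C\kappa)_- .
\]
The total loss is at most $\frac23\xi(\eta_-(\theta_0)+C\kappa)^2\le\xi\eta_-(\theta_0)^2+C\kappa^2$. Thus $E\ge\kappa^3-C\kappa^2>1$ for all $\theta\ge\theta_0$. Then $\eta\to\infty$, which contradicts the boundedness of $y$.
\end{proof}

\subsection{One cycle}

\begin{proposition}\label{prop:cycle}
For large $\ell$ we have $\lambda=2+o(1)$. For each $n\le M$ there is $f_n=a_n+(m_n+o(1))\ell$ at which the solution is in an exit state and $E<\nu$. Moreover $\hat q=q$ on $(-\infty,f_n]$.
\end{proposition}

\begin{proof}
We use induction on $n$, with $f_0=-\infty$. For $n\ge2$ put $\tilde p=(a_n-f_{n-1})/\ell-\Theta^{k_n}$, and for $n=1$ put $\tilde p=p_1$. About the position of $f_{n-1}$ we will only use that $|\tilde p-p_n|\le d/2$, so errors do not accumulate. Write $a=a_n$. Let $b$ be the first point of $(f_{n-1},a)$ where $E=\nu$, or $b=a$ if there is none.

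\emph{Step 1: the quiet phase.} Let $n\ge2$. Up to $b$, and as long as
\begin{equation}\label{eq:boot}
q^-<q<q^+,\qquad q+\xi\eta>\kappa,
\end{equation}
Lemma~\ref{lem:dichotomy}(c) gives $P=R_1$. Then \eqref{eq:reduced} holds and Lemma~\ref{lem:wake} applies. For $\Theta\le2d$ we are still in the previous window, and part (i) of that lemma gives $q+\xi\eta\ge2\kappa$. For $\Theta\ge d$, part (ii) shows that $q$ and $q+\xi\eta$ exceed $\frac32d_0\xi\ell^2$. Throughout $q\le C\Lambda$. So \eqref{eq:boot} persists up to $b$.

Let $n=1$. Since $\hat q=q^0$ for $\theta\le0$, Proposition~\ref{prop:frozen} applied to translates shows that the solution tends to the constant one as $\theta\to-\infty$. Thus $\zeta\to0$ and $E\to\xi\cE[\beta]<\nu$, and $b$ is well defined. We run the same continuity argument. For $\theta\le0$ we have $\zeta=-\xi\ell Y$ and $\zeta'=-\xi\tanh(\zeta/2)+R_1$, so $|\zeta|+|Y|\le\ell^C\nu$. For $0\le\theta\le b$ we obtain $(Y,Z)=o(1)$, from \eqref{eq:barrierA} in regime (A) and from Lemma~\ref{lem:trap} in regime (B).

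In all cases $\hat q=q$, $P=R_1$ and $\eta=O(\ell)$ on $(f_{n-1},b]$.

\emph{Step 2: the rupture starts near $a$.} Suppose that $b<a$, and put $q_b=q(b)$. By \eqref{eq:q} and \eqref{eq:rough},
\begin{equation}\label{eq:qlow}
\hat q\ge q_b\rme^{-(\theta-b)}-C\kappa\qquad\text{on }[b,a].
\end{equation}
If $b\le f_{n-1}+\ell/2$, then Lemma~\ref{lem:wake}(i) gives $\kappa^3+\xi\eta_-=o(q_b)$ on $[b,b+1]$. Lemma~\ref{lem:dichotomy}(d) then yields $E(b+1)\ge(1-\rme^{-1}-o(1))q_b$. But Lemmas~\ref{lem:energy} and~\ref{lem:wake}(i) give $E(b+1)\le(\frac14+o(1))q_b$. So this case does not occur.

Hence the floor equals $d_0\xi\ell^2$ from $b$ until $a-\kappa-1$. There Lemma~\ref{lem:dichotomy}(d) gives $E'\ge d_0\xi\ell^2/2+R_3$, while Lemma~\ref{lem:energy} gives $E\le C\xi\ell^2$. This forces $a-b\le\kappa+C$.

Now $q_b\ge d_0\xi\ell^2$. By \eqref{eq:qlow} and Lemma~\ref{lem:dichotomy}(d), $E\ge\nu/2$ up to $\min(a,b+1)$, and $E(b+1)\ge\Lambda/C$ if $b+1<a$. After $b+1$ we have $E'\ge-C(\kappa+\xi\ell)+R_3$ as long as $E\ge\nu/2$, and the loss up to $a$ is $o(\Lambda)$. So Lemma~\ref{lem:dichotomy}(b) applies on all of $[b,a]$, and
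\begin{equation}\label{eq:qa}
q=q_b\rme^{-(\theta-b)}+O(\kappa)\qquad\text{on }[b,a].
\end{equation}
Whether or not $b<a$, Step 1 now gives
\begin{equation}\label{eq:atb}
W_\lambda(Y,Z)\big|_{\theta=b}=\omega_n(\tilde p)+o(1),\qquad |\lambda-Y(b)-m_n|\le|\tilde p|+o(1).
\end{equation}

\emph{Step 3: the pulse.} On $[a,a+\kappa]$ we have $\eta\le-d\ell$. On $[a+1/\ell,a+\kappa]$ the ceiling and Lemma~\ref{lem:dichotomy}(a) give $q'\le-q+C\kappa^2+R_2$. Hence $q(a+\kappa)\le C\kappa^2$. Consider next the points of the window where $\eta\le-\kappa^3$ and $(1+\alpha)\kappa\le q\le C\kappa^2$. There Lemma~\ref{lem:dichotomy}(a) and $\hat q\le q$ give
\begin{equation}\label{eq:barrier}
q'\le\sigma\max\bigl\{(1+\alpha)\kappa-q,\ \alpha q+(1+\alpha)\xi\eta\bigr\}+R_2\le R_2 .
\end{equation}
So $q$ remains $O(\kappa^2)$, and $\eta'=1+R_3$, until the first point $h>a$ where $\eta=-\kappa^3$. This point is
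\begin{equation}\label{eq:h}
h=a+\bigl(\lambda-Y(b)+o(1)\bigr)\ell ,
\end{equation}
and by \eqref{eq:atb} it lies in the window, at least $d\ell$ before its end. On $[a+1/\ell,h]$ we have $|w|\le C\kappa^2+R_2$ and $\sigma=1+R_3$.

\emph{Step 4: the obstacles do not act.} The function $F=E+q-\xi\eta^2/2$ satisfies
\[
F'=\sigma(\hat q-q)+\alpha\sigma w+(1-\sigma)\xi\eta .
\]
The last two terms contribute $O(\Lambda/\ell)$ on $[a,a+1/\ell]$, by \eqref{eq:rough}. By Steps 2 and 3 they contribute $O(\alpha\kappa^2\ell)=o(\Lambda)$ on the rest of $[b,h]$. Lemma~\ref{lem:energy} gives $F(h)=O(\kappa^6)$, and \eqref{eq:atb} gives $F(b)=-\xi\ell^2(\omega_n(\tilde p)+o(1))$. Therefore
\begin{equation}\label{eq:balance}
\int_b^h\sigma(\hat q-q)\,\rmd\theta=\xi\ell^2\bigl(\omega_n(\tilde p)+o(1)\bigr).
\end{equation}
We draw two conclusions.
\begin{itemize}
\item If $q(a)\ge\kappa^2$, then \eqref{eq:qa} gives $a-b\le C\ln\ell<\kappa$. So $[b,h]$ lies in the window, $\hat q\le q$ on it, and $\omega_n(\tilde p)\le o(1)$.
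\item If $q(a)\le\kappa^2$, then \eqref{eq:barrier} gives $q<2\kappa^2$ on $[a,h]$. So $\hat q\ge q$ on $[b,h]$, and $\omega_n(\tilde p)\ge-o(1)$.
\end{itemize}
If $q(a)>\kappa^2$, the fixed point equation forces $p_n=\varsigma_nd$. Then $\varsigma_n\tilde p\ge d/2$ and $\omega_n(\tilde p)\ge1/C$, contrary to the first conclusion. In the same way $q(a)<\kappa^2$ forces $p_n=-\varsigma_nd$, contrary to the second. Hence $q(a)=\kappa^2$ and both conclusions apply. Thus $\hat q=q$ on $[b,h]$ and $\tilde p=o(1)$. For $n=1$ this is the claim $\lambda=2+o(1)$. By \eqref{eq:atb} and \eqref{eq:h}, $h=a+(m_n+o(1))\ell$.

\emph{Step 5: the exit.} Let $L=\kappa^4\xi^{-1/2}=o(\ell)$. On $[h,h+L]$, as long as $q\le\kappa^7$, we have
\[
\hat q=q,\qquad \eta'=1+R_3,\qquad (E+q)'\ge\xi\eta-\alpha\kappa+R_3 .
\]
If this lasted up to $h+L$, then $E+q$ would reach $(\frac12-o(1))\kappa^8$. That is impossible, since $E\le C\kappa^6$ by Lemma~\ref{lem:energy}. So there is a first point $f_n\in(h,h+L)$ with $q=\kappa^7$, and \eqref{eq:exit} holds there.

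Suppose that $E(f_n)\ge\nu$. As $|E'|+|q'|\le\ell^C$, we have $E\ge\nu/2$ and $q\ge\kappa^7/2$ on $[f_n-\nu^2,f_n]$. By Lemma~\ref{lem:dichotomy}(b), $q'\le-1+R_3$ on this interval. So $q(f_n-\nu^2)>q(f_n)$, which contradicts the choice of $f_n$. Hence $E(f_n)<\nu$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first check that the fixed point has the three properties of a $\delta$-train, with $t_n=t(a_n)$. Let $b_n$ be the point $b$ in the proof of Proposition~\ref{prop:cycle}. Steps 1 and 2 of that proof also apply after $f_M$, where no window follows. They show that $E<\nu$ and that the solution follows the wake on $[f_M,f_M+C\ell]$, for any fixed $C$.

On $[a_n,f_n]$ the slip is $(m_n+o(1))\ell$, and $w\le2\kappa^7+|P|$. By \eqref{eq:key}, the time spent there with $|P|\ge1$ is at most $\ell^C\beta$. Since $\rmd t\le\rme^{w-\Lambda}\rmd\theta$, the remaining time is at most $C\ell\,\rme^{2\kappa^7-\Lambda}$. Hence $t(f_n)\le t_n+\Delta$.

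From $f_n+\delta\ell/2$ to $b_{n+1}$ we have $P=R_1$, and $\zeta\le(1-1/C)\Lambda$ with $C$ depending on $\delta$. So a unit clock interval there takes more time than $\Delta$, and the slip at rates above $1/\Delta$ is $o(1)$. As $a_{n+1}-b_{n+1}=o(\ell)$, this proves the rupture property and the bound on the fast slip.

Finally $2\,\rmd t=\rmd\theta-\rmd y$ and $2\,\rmd s=\rmd\theta+\rmd y$. By Lemma~\ref{lem:wake} the arcs take a time $o(\ell)$, and the locked segments carry a slip $o(\ell)$. This gives the bound on the time spent at rates $v>\delta$, and the recurrence property. All three properties are preserved under locally uniform limits at fixed $\ell$.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}(a)]
The case $\alpha\le0$ is Proposition~\ref{prop:liouville}. Otherwise we apply the construction to the words $k_{-j},\dots,k_j$, with all $k_n=1$ in regime (A). We translate so that the pulse of the symbol $k_0$ starts at $t=0$. By Proposition~\ref{prop:cycle}, the resulting functions solve \eqref{eq:wave} on time intervals that exhaust $\mathbb R$. The bounds of Proposition~\ref{prop:frozen} hold on all of $\mathbb R$ and do not depend on $j$. So a subsequence converges, together with $\lambda$ and the times $t_n$, to the required wave.
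\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Since $Y_j^+\to0$, Lemma~\ref{lem:wake} shows that within $C\ell$ after $f_M$ the solution reaches a point where $\zeta=0$ and $H\le H_0/2$. From there on Lemma~\ref{lem:trap} maintains \eqref{eq:boot} and $\eta=O(\ell)$, and Step 2 excludes $E=\nu$. So $\hat q=q$ on all of $\mathbb R$.

We translate $t_1$ to $0$ and let $a_1\to\infty$ along a subsequence. The limit is a wave and a $\delta$-train. By Lemma~\ref{lem:trap} it satisfies $|y|+|\zeta|\le\ell^{-\mu}$ for all large $|t|$, where $\mu$ is at our disposal.

Consider any limit of its translates as $t\to\pm\infty$. This is a wave with $|y|+|\zeta|\le\ell^{-\mu}$ everywhere. For (BK), the argument for \eqref{eq:BKz} gives $|z|\le\ell^{-\mu}$. For (EL), we split the integral defining $\cL y$ at $r=\ell^{-\mu/2}$ and use the H\"older bound on $V$:
\[
|P|\le\ell^Cr^{1/2}+C\ell^{-\mu}/r .
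\]
Here $C$ does not depend on $\mu$. With $\mu$ fixed large enough, $z=\zeta+P=o(1)$ in both models. Since $\xi/\alpha=\rho>1$, the function $\Phi$ is positive on a fixed punctured neighbourhood of $v=1$. By Proposition~\ref{prop:liouville} the limit is zero. Hence the train tends to steady sliding at both ends.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
(a) Take $\delta$ small compared with the sizes $m^k$ and with the gaps between the $T^k$, for $k\le N$. Consider all translates of the trains constructed for Theorem~\ref{thm:B}(a). Their closure is invariant, and it is compact by Proposition~\ref{prop:frozen}. For each of the $N^n$ words $k_1,\dots,k_n$ choose a train that contains it, with $t_0=0$.

Suppose that two of these trains have values of $\Delta$ within a factor $2$, and values of $y$ within $\delta\ell$ on $[0,n(T^N+1)\ell]$. During a rupture of either train the other one slips by at least $(\min_{k\le N}m^k-3\delta)\ell$. Outside its own ruptures it can slip by at most $\delta\ell+2$ in such an interval. So the ruptures of the two trains overlap in pairs, and the recurrence property shows that the words agree.

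We have thus found $N^n$ orbits that are separated, by a distance independent of $n$, within the time $n(T^N+1)\ell$. This gives the entropy bound.

(b) By Lemma~\ref{lem:events} we can choose $\rho$ and $N$ so that $m^1,\dots,m^N$ are $\delta$-dense in $[0,2]$. The claim then follows from Theorem~\ref{thm:B}(a).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have proved that the Ruina law supports self-healing pulses on a driven continuum fault whenever it is velocity weakening. Neither a non-monotone friction curve nor ageing in stationary contact is needed. The fault heals through the slower slip that follows each rupture. For small weakening and a supercritical stiffness this wake oscillates, and it meets the energy balance \eqref{eq:W} many times. Each meeting is a possible onset for the next rupture, and the free choice among them produces slip complexity on a smooth homogeneous fault. The critical stiffness of a single block therefore does not decide whether a fault can sustain fast or chaotic slip.

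Several questions remain. We have not shown that any of the waves attracts, and studies of related laws suggest that steady pulses are often unstable (Brener et al.\ 2018, Brantut et al.\ 2019). The entropy in Corollary~\ref{cor:chaos} is carried by travelling waves on an unbounded fault, so it does not give a chaotic attractor on a finite one. Our proof of chaos is limited to regime (B), and we have not estimated how small $\alpha$ must be.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Ampuero J-P and Rubin A M 2008 Earthquake nucleation on rate and state faults: aging and slip laws \emph{J. Geophys. Res.} \textbf{113} B01302
\item Berestycki H and Nirenberg L 1991 On the method of moving planes and the sliding method \emph{Bol. Soc. Brasil. Mat.} \textbf{22} 1--37
\item Bossolini E, Br\o ns M and Kristiansen K U 2017 Singular limit analysis of a model for earthquake faulting \emph{Nonlinearity} \textbf{30} 2805 (arXiv:1603.02448)
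\item Brantut N, Garagash D I and Noda H 2019 Stability of pulse-like earthquake ruptures, arXiv:1904.11853
\item Brener E A, Aldam M, Barras F, Molinari J-F and Bouchbinder E 2018 Unstable slip pulses and earthquake nucleation as a nonequilibrium first-order phase transition \emph{Phys. Rev. Lett.} \textbf{121} 234302
\item Burridge R and Knopoff L 1967 Model and theoretical seismicity \emph{Bull. Seismol. Soc. Am.} \textbf{57} 341--371
\item Carlson J M and Langer J S 1989 Mechanical model of an earthquake fault \emph{Phys. Rev. A} \textbf{40} 6470
\item Cartwright J H E, Hern\'andez-Garc\'ia E and Piro O 1997 Burridge--Knopoff models as elastic excitable media \emph{Phys. Rev. Lett.} \textbf{79} 527
\item Constantin P and Vicol V 2012 Nonlinear maximum principles for dissipative linear nonlocal operators and applications \emph{Geom. Funct. Anal.} \textbf{22} 1289--1321
\item Erickson B A, Birnir B and Lavall\'ee D 2011 Periodicity, chaos and localization in a Burridge--Knopoff model of an earthquake with rate-and-state friction \emph{Geophys. J. Int.} \textbf{187} 178--198
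\item Gu J-C, Rice J R, Ruina A L and Tse S T 1984 Slip motion and stability of a single degree of freedom elastic system with rate and state dependent friction \emph{J. Mech. Phys. Solids} \textbf{32} 167--196
\item Heaton T H 1990 Evidence for and implications of self-healing pulses of slip in earthquake rupture \emph{Phys. Earth Planet. Inter.} \textbf{64} 1--20
\item Kristiansen K U 2020 A new type of relaxation oscillation in a model with rate-and-state friction \emph{Nonlinearity} \textbf{33} 2960 (arXiv:1903.12232)
\item Muratov C B 1999 Traveling wave solutions in the Burridge--Knopoff model \emph{Phys. Rev. E} \textbf{59} 3847
\item Palmer A C and Rice J R 1973 The growth of slip surfaces in the progressive failure of over-consolidated clay \emph{Proc. R. Soc. A} \textbf{332} 527--548
\item Perrin G, Rice J R and Zheng G 1995 Self-healing slip pulse on a frictional surface \emph{J. Mech. Phys. Solids} \textbf{43} 1461--1495
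\item Pomyalov A, Lubomirsky Y, Braverman L, Brener E A and Bouchbinder E 2023 Self-healing solitonic slip pulses in frictional systems \emph{Phys. Rev. E} \textbf{107} L013001
\item Putelat T, Dawes J H P and Champneys A R 2017 A phase-plane analysis of localized frictional waves \emph{Proc. R. Soc. A} \textbf{473} 20160606
\item Rice J R 1993 Spatio-temporal complexity of slip on a fault \emph{J. Geophys. Res.} \textbf{98} 9885--9907
\item Roch T, Brener E A, Molinari J-F and Bouchbinder E 2022 Velocity-driven frictional sliding: coarsening and steady-state pulse trains, arXiv:2104.13110
\item Ruina A 1983 Slip instability and state variable friction laws \emph{J. Geophys. Res.} \textbf{88} 10359--10370
\item Shaw B E 1994 Complexity in a spatially uniform continuum fault model \emph{Geophys. Res. Lett.} \textbf{21} 1983--1986
\item Sumino Y, Saito T, Hatano T, Yamaguchi T and Ide S 2020 Spatio-temporal chaos of one-dimensional thin elastic layer with the rate-and-state friction law, arXiv:2012.01799
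\end{list}

\end{document}
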